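\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\newcommand{\Rps}{R^{\rm ps}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
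\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Saito--Kurokawa congruences and paramodularity]{Saito--Kurokawa congruences and the Paramodular Conjecture without Selmer group conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian surface over $\Q$ with $\End_\Q A=\Z$, square-free conductor $N$ and a rational point of prime order $p\geq5$, $p\nmid N$. Write $A[p]^{\rm ss}=1\oplus\rho\oplus\chi$, and suppose that $\rho$ is absolutely irreducible of conductor $N$. We prove that $A$ is paramodular as soon as one non-lift eigenform of weight $2$ and level $N$, with distinct Hecke roots at $p$, has this residual representation. Berger and Klosin obtained such a criterion when two Selmer groups are as small as possible and $\rho$ has a unique minimal lift. We remove these conditions, and we do not assume ordinarity. The theorem holds for Galois representations of Saito--Kurokawa type of every weight $k\geq2$ with $p>2k-2$.
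\end{abstract}

\maketitle

\section{Introduction}

Sharpening a prediction of Yoshida, Brumer and Kramer \cite{BrK} specified the Siegel modular form which should correspond to an abelian surface. Write $K(N)$ for the paramodular group of level $N$ and $\cS_k(K(N))$ for its cusp forms of weight $k$. The direction of their Paramodular Conjecture which concerns us is the following.

\begin{conj}[Brumer--Kramer]\label{conj}
If $A$ is an abelian surface over $\Q$ of conductor $N$ with $\End_\Q A=\Z$, then there is a non-lift newform $F\in\cS_2(K(N))$ with rational eigenvalues such that $L(A,s)=L_{\rm spin}(F,s)$, and whose Galois representations are the rational Tate modules of $A$.
\end{conj}

Individual surfaces have been treated by the Faltings--Serre method \cite{BPP}. Boxer, Calegari, Gee and Pilloni proved potential modularity in general \cite{BCGP1}. They also proved modularity when $A$ is ordinary at $3$ and $A[3]$ has large image, under further local conditions at $2$ and $3$ \cite{BCGP2}. The weight $2$ lifting theorems in these papers, like that of Calegari and Geraghty \cite{CG}, concern ordinary representations whose reduction is irreducible.

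Berger and Klosin \cite{BK} took up the case where $A$ has a rational point of order $p$. Then $A[p]^{\rm ss}=1\oplus\rho\oplus\chi$, with $\chi$ the mod $p$ cyclotomic character, which is the shape of the residual representation of a Saito--Kurokawa lift. Suppose that $N$ is square-free and that $\rho=\ov\rho_f$ is absolutely irreducible of conductor $N$, for a newform $f$ with coefficients in the ring of integers $\Oo$ of a $p$-adic field $E$ with residue field $\F$. Their Theorem 8.6 deduces the paramodularity of $A$ from the existence of a congruent non-lift, provided that
\begin{itemize}
\item[(a)] $\dim_\F H^1_f(\Q,\rho)=1$;
\item[(b)] $\#H^1_f(\Q,\rho_f(-1)\otimes E/\Oo)\leq\#\F$;
\item[(c)] the minimal deformation ring of $\rho$ is $\Oo$;
\item[(d)] $p\nmid 1+w_{f,\ell}\ell$ for all $\ell\mid N$, where $w_{f,\ell}$ is the Atkin--Lehner sign.
\end{itemize}
These conditions force the reduced deformation ring to be a discrete valuation ring. Huang \cite{Hu} extended the method to other representations with three Jordan--H\"older factors, under conditions of the same kind as (a)--(c). We show that none of (a)--(d) is needed.

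\begin{thm}\label{thmA}
Let $A$ be an abelian surface over $\Q$ with $\End_\Q A=\Z$ and square-free conductor $N$, having a rational point of prime order $p\geq5$ with $p\nmid N$. Write $A[p]^{\rm ss}=1\oplus\rho\oplus\chi$, and assume that $\rho$ is absolutely irreducible and ramified at every $\ell\mid N$. Suppose that there is a non-lift eigenform $F\in\cS_2(K(N))$ whose Hecke polynomial at $p$ has distinct roots, and whose $T_\ell$-eigenvalues satisfy
\[
\lambda_\ell(F)\equiv 1+\ell+\tr\rho(\Frob_\ell)\qquad(\ell\nmid Np)
\]
modulo a prime above $p$. Then Conjecture \ref{conj} holds for $A$.
\end{thm}

This is deduced from a result about Galois representations. Let $\epsilon$ be the $p$-adic cyclotomic character, to which we give Hodge--Tate weight $1$. As in \cite{BK}, \emph{short crystalline} means crystalline at $p$ with weights in $[0,p-2]$. For a finite module it means a subquotient of a lattice in such a representation.

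\begin{assumption}\label{ass}
We have $k\geq2$, $p\geq5$ and $p>2k-2$, and $N$ is square-free and prime to $p$. The representation $\rho:G_\Q\to\GL_2(\F)$ has determinant $\chi^{2k-3}$, is unramified outside $Np$, and is short crystalline with weights $0$ and $2k-3$. For $\ell\mid N$ the group $\rho(I_\ell)$ has order $p$. The restriction of $\rho$ to $G_{\Q(\zeta_p)}$ is absolutely irreducible.
\end{assumption}

When $N>1$ the last condition follows from the absolute irreducibility of $\rho$, by Dickson's theorem.

\begin{thm}\label{thmB}
Under Assumption \ref{ass}, let $\sigma:G_\Q\to\GL_4(\ov\Q_p)$ be continuous, irreducible, short crystalline and unramified outside $Np$, with
\[
\sigma^\vee\cong\sigma(3-2k),\qquad \ov\sigma^{\rm ss}\cong\chi^{k-2}\oplus\rho\oplus\chi^{k-1}.
\]
For $\ell\mid N$ assume that $\sigma(I_\ell)$ is topologically generated by a transvection. Suppose that there is a non-lift eigenform $F\in\cS_k(K(N))$ with $\ov\sigma_F^{\rm ss}\cong\ov\sigma^{\rm ss}$. If $k\leq3$, suppose also that its Hecke polynomial at $p$ has distinct roots. Then $\sigma\cong\sigma_{F'}$ for some non-lift eigenform $F'\in\cS_k(K(N))$.
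\end{thm}

The Selmer groups of $\rho(1-k)$ and $\rho(2-k)$ may have any rank, and $\rho$ may be supersingular at $p$. We do not claim that $F'=F$. For $k>2$ the theorem removes the Selmer conditions and the condition (c) from \cite[Theorem 10.2]{BK}, where $N=1$ and $F$ is supplied by a congruence theorem of Brown.

Here is an outline of the proof. We use Taylor--Wiles primes, although they cannot kill the dual Selmer group of a reducible representation. What they achieve is the following. Blow up the ideal of reducibility in the closure of the irreducible points of the patched pseudodeformation space. The closed fibre of the blow-up lies in the product of the projective spaces of the two Selmer groups, and one fixed choice of primes bounds the tangent space at every point of this product. Since the product is connected, the space is irreducible as soon as it has a component of the expected dimension (Theorem \ref{domain}).

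The form $F$ gives a component of that dimension in the support of patched coherent cohomology. In weight $2$ the points of this component come from torsion classes, so it is not clear that they are crystalline. We prove that they are, near $F$, by patching Banach spaces of overconvergent forms and producing one crystalline period for each Hecke root.

Several ingredients are borrowed. Generalized matrix algebras are due to Bella\"iche and Chenevier \cite{BC}, and Lemma \ref{gma} follows \cite[\S6]{BK}. The patching of coherent cohomology is that of \cite{CG}. Patching pseudodeformation rings and localizing at an irreducible point is in the tradition of \cite{SW,Pan,NT}, and patched Galois groups are used by Dotto and Thorne \cite{DT} for $\GL_2$. The use of several refinements to obtain crystalline periods is Jorza's \cite{Jo}, building on Kisin \cite{Ki}. We apply it to an analogue of the patched eigenvariety of \cite{BHS}.

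One would like to dispense with $F$ altogether, and we have not been able to do so. It is the residual modularity hypothesis of our theorem, and a congruent non-lift is certainly necessary for the conclusion. Like \cite{BK} and \cite{BCGP1}, we use Arthur's classification for $\GSp_4$ \cite{Ar,GT}; see the introduction of \cite{BCGP2} for its status.

Section \ref{s:sel} contains the choice of Taylor--Wiles primes. The patched deformation problem is set up in section \ref{s:def}, and its irreducibility is proved in section \ref{s:red}. Sections \ref{s:patch} and \ref{s:cris} treat the automorphic side. The two theorems are proved in sections \ref{s:mod} and \ref{s:app}.

\section{Selmer groups}\label{s:sel}

Assumption \ref{ass} is in force from now on. The field $E$ is taken sufficiently large, with uniformizer $\varpi$. Let $\Sigma$ be the set of primes dividing $3Np$, and $G_\Sigma$ the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. (The prime $3$ will be used to make a level neat.) Put $l_0=1$ if $k=2$ and $l_0=0$ otherwise. For $i=1,2$ put
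\[
\psi_i=\chi^{k-i},\qquad H_i=H^1_f(\Q,\rho(i-k)).
\]
Thus $H_i$ classifies the extensions $0\to\rho\to V\to\psi_i\to0$ which are short crystalline and split on $I_\ell$ for all $\ell\neq p$.

We use two known facts. First, for short crystalline $V,V'$ over $\F$, the short crystalline extensions form a subspace of $\Ext^1_{G_{\Q_p}}(V,V')$ of dimension
\begin{equation}\label{FL}
\dim\Hom_{G_{\Q_p}}(V,V')+\#\{(a,b): a<b\},
\end{equation}
where $a$ and $b$ run over the weights of $V$ and $V'$ \cite[\S2.4.1]{CHT}. Second, by \cite[Proposition 2.9]{BK},
\begin{equation}\label{cyc}
H^1_f(\Q,\F(1))=H^1_f(\Q,\F(-1))=0.
\end{equation}

\subsection{Taylor--Wiles primes}
Let $L_0$ be the field cut out by $\rho\oplus\chi$, and $L_1/L_0$ the elementary abelian $p$-extension cut out by all the classes in $H_1$ and $H_2$. Let $L_2$ be the maximal elementary abelian $p$-extension of $L_1$ unramified outside $\Sigma$. Put
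\[
\Omega=\{\gamma\in G_\Sigma:\ \epsilon(\gamma)=1\text{ and }\rho(\gamma)\text{ has distinct eigenvalues}\},
\]
and let $g$ be the cardinality of the image of $\Omega$ in $\Gal(L_2/\Q)$. For each $n\geq1$ choose a set $\cQ_n$ of $g$ primes $q\equiv1\pmod{p^n}$ outside $\Sigma$, whose Frobenius elements run through this image. For $q\in\cQ_n$ the eigenvalues of $\rho(\Frob_q)$ are $a_q,a_q^{-1}$ with $a_q\neq\pm1$.

\begin{lemma}\label{group}
\begin{itemize}
\item[(i)] There is $z\in G_{\Q(\zeta_p)}$ with $\rho(z)=-1$.
\item[(ii)] $H^j(\Gal(L_0/\Q),\ad^0\rho(1))=0$ for $j=0,1$.
\item[(iii)] $\bigcap_{\gamma\in\Omega}(\gamma-1)\ad^0\rho=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Dickson's theorem the group $\rho(G_{\Q(\zeta_p)})\subset\SL_2(\F)$ has even order, which gives (i). It has no quotient of order $p$, so it equals $\rho(\ker\epsilon)$. Moreover, either $\Gal(L_0/\Q)$ has order prime to $p$, or it has a normal subgroup $\SL_2(\F_{p^a})$ of index prime to $p$.

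In (ii) the case $j=0$ is Schur's lemma. The case $j=1$ follows from \cite[Lemma 2.48]{DDT} unless $p^a=5$. If $p^a=5$, then $\det\rho=\chi^{\pm1}$ has order $4$, and the scalars in the image of $\rho$ generate with $\SL_2(\F_5)$ a subgroup of index at most $2$. So some central element acts on $\ad^0\rho(1)$ by a non-trivial scalar, and $H^1$ vanishes.

Finally, $(\gamma-1)\ad^0\rho$ is the orthogonal complement of the traceless part of $\rho(\gamma)$. These traceless parts span $\ad^0\rho$. This follows from Burnside's theorem if the image has order prime to $p$, and from the irreducibility of $\ad^0\rho$ otherwise.
\end{proof}

\subsection{A bound which is uniform in the extension classes}
Fix a finite extension $\F'/\F$, extend scalars to it, and fix non-zero classes $x_i\in H_i\otimes\F'$ for $i=1,2$. They define an extension
\[
0\to\rho\to V_x\to\psi_1\oplus\psi_2\to0.
\]
Let $\fn$ be the module of traceless endomorphisms of $V_x$ with image in $\rho$, so that
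\begin{equation}\label{nseq}
0\to\rho(1-k)\oplus\rho(2-k)\to\fn\to\ad^0\rho\to0.
\end{equation}
Its Tate dual $W=\fn^\vee(1)$ is the twist by $\chi^{4-2k}$ of the submodule $\rho\cdot V_x$ of $\Sym^2V_x$. It contains $W_0=(\Sym^2\rho)(4-2k)=\ad^0\rho(1)$, with quotient $\rho(3-k)\oplus\rho(2-k)$. Let $b_i\in V_x$ lift a basis of $\psi_i$. An element $\gamma\in G_{L_0}$ acts trivially on $W_0$, and
\begin{equation}\label{act}
(\gamma-1)(v_1b_1+v_2b_2)=v_1x_1(\gamma)+v_2x_2(\gamma)\qquad(v_1,v_2\in\rho).
\end{equation}

\begin{lemma}\label{dual}
The classes in $H^1(G_\Sigma,W)$ which are locally trivial at every $q\in\cQ_n$ form a space of dimension at most $1$.
\end{lemma}

\begin{proof}
Because of the element $z$, each $x_i$ is non-zero on $G_{L_0}$. The modules $\rho(1-k)$, $\rho(2-k)$, $\rho(3-k)$ have determinants $\chi^{-1},\chi,\chi^3$, so the second is isomorphic to neither of the others. Hence the pairs $(x_1(\gamma),x_2(\gamma))$ with $\gamma\in G_{L_0}$ span $\rho\oplus\rho$. By \eqref{act}, $W^{G_{L_0}}=W_0$, and every non-zero submodule of $W$ meets $W_0$.

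Let $c$ be a cocycle as in the statement. It factors through $\Gal(L_2/\Q)$, so $c(\gamma)\in(\gamma-1)W$ for all $\gamma\in\Omega$. If $\pi$ fixes $L_1(\zeta_{p^\infty})$, then $\pi\gamma\in\Omega$ and $c(\pi\gamma)=c(\pi)+c(\gamma)$. So the values $c(\pi)$ span a submodule of $\bigcap_\Omega(\gamma-1)W$. As $\gamma-1$ is invertible on $W/W_0$, we have $(\gamma-1)W\cap W_0=(\gamma-1)W_0$. Lemma \ref{group}(iii) now shows that this submodule is zero. Thus $c$ factors through $\Gal(L_1(\zeta_{p^\infty})/\Q)$.

The group $\Phi=\Gal(L_1(\zeta_{p^\infty})/L_0)$ is abelian. On $\Phi$ write $c\equiv c_1b_1+c_2b_2$ modulo $W_0$, with equivariant homomorphisms $c_1:\Phi\to\rho(3-k)$ and $c_2:\Phi\to\rho(2-k)$. The equality $c(\gamma\gamma')=c(\gamma'\gamma)$ gives
\begin{equation}\label{comm}
x_1(\gamma)c_1(\gamma')+x_2(\gamma)c_2(\gamma')=x_1(\gamma')c_1(\gamma)+x_2(\gamma')c_2(\gamma)
\end{equation}
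in $\Sym^2\rho$, and this extends bilinearly to $\Phi\otimes\F'$. Taking $\gamma'$ in the kernel of $(x_1,x_2)$, we see that $(c_1,c_2)$ factors through $(x_1,x_2)$. So $c_2=\lambda x_2$ for a scalar $\lambda$, and $c_1=\theta\circ x_1$ for an equivariant map $\theta:\rho(1-k)\to\rho(3-k)$. Now \eqref{comm} says that $v\,\theta(v')=v'\,\theta(v)$ for all $v,v'$, so $\theta$ is a scalar. Since $\chi^2\neq1$, equivariance forces $\theta=0$.

It remains to see that $\lambda=0$ implies that $c$ is a coboundary. In that case $c|_\Phi$ is an equivariant homomorphism to $W_0$. The element $z$ acts by $-1$ on $\Gal(L_1/L_0)$ and trivially on $W_0$. So $c|_\Phi$ factors through the cyclotomic quotient of $\Phi$, and vanishes by Lemma \ref{group}(ii). Then $c$ comes from $H^1(\Gal(L_0/\Q),W_0)=0$.
\end{proof}

A cocycle $c$ with values in $\fn$ defines a deformation $(1+\varepsilon c)V_x$ over the dual numbers $\F'[\varepsilon]$. Let $H^1_{\cQ_n}(\fn)$ be the space of classes which are unramified outside $\cQ_n\cup\{p\}$ and for which this deformation is short crystalline.

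\begin{prop}\label{bound}
For every $n$ and every pair $(x_1,x_2)$ as above,
\[
\dim H^1_{\cQ_n}(\fn)\leq g+1-l_0.
\]
\end{prop}

\begin{proof}
Write $\mathcal L_v$ for the local conditions. We have $H^0(\Q,\fn)=0$, and the dual Selmer group has dimension at most $1$ by Lemma \ref{dual}. The Greenberg--Wiles formula therefore gives
\[
\dim H^1_{\cQ_n}(\fn)\leq1+\sum_v\big(\dim\mathcal L_v-\dim H^0(\Q_v,\fn)\big).
\]
The term at $\infty$ is $-3$. The term at $q\in\cQ_n$ is $\dim H^0(\Q_q,W)=1$. The terms at the other primes $\ell\neq p$ vanish.

Short crystalline modules are stable under subquotients. So the image of $\mathcal L_p$ in $H^1(\Q_p,\ad^0\rho)$ and its preimage in $H^1(\Q_p,\rho(1-k)\oplus\rho(2-k))$ consist of short crystalline classes. By the cohomology sequence of \eqref{nseq}, the term at $p$ is at most the sum of the corresponding terms for $\rho(1-k)$, $\rho(2-k)$ and $\ad^0\rho$. By \eqref{FL} this sum is $(1-l_0)+1+1$.
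\end{proof}

\section{Deformations}\label{s:def}

\subsection{The patched Galois group}
Fix a non-principal ultrafilter on the positive integers; ``almost all $n$'' refers to it. We enumerate each $\cQ_n$, and use the letter $q$ also for the resulting sequences of primes.

Let $G_n$ be the Galois group over $\Q$ of the maximal pro-$p$ extension of $L_0$ unramified outside $\Sigma\cup\cQ_n$. Let $G_n^{(j)}$ be the Frattini series of its subgroup $G_n^{(0)}$ fixing $L_0$. By class field theory the number of generators of $G_n^{(0)}$ is bounded independently of $n$, and hence so is the order of $G_n/G_n^{(j)}$. Let $\Gamma$ be the inverse limit over $j$ of the ultraproducts of these finite groups.

The group $\Gamma$ is topologically finitely generated. It inherits homomorphisms $G_{\Q_\ell}\to\Gamma$ for $\ell\in\Sigma$, Frobenius elements $\phi_q$, and generators $\tau_q$ of inertia at $q$. For $\ell\in\Sigma\setminus\{p\}$ the image of $I_\ell$ is a procyclic pro-$p$ group; let $\tau_\ell$ generate it. Every finite quotient of $\Gamma$ is a quotient of $G_n$ for almost all $n$, compatibly with these data. Every representation of $G_\Sigma$ on which $G_{L_0}$ acts through a pro-$p$ group gives a representation of $\Gamma$ with the same image, which is trivial on the $\tau_q$.

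Let $\Rps$ be the universal $\Oo$-deformation ring of the pseudocharacter $\psi_1+\tr\rho+\psi_2$ of $\Gamma$, and $T$ the universal pseudocharacter. Define $\Rps_n$ similarly for $G_n$. A deformation to a ring with $\fm^i=0$ factors through $G_n/G_n^{(j)}$ for some $j$ depending only on $i$, because the radical of its Cayley--Hamilton algebra is nilpotent of bounded index. So for each $i$ we have
\begin{equation}\label{approx}
\Rps/\fm^i=\Rps_n/\fm^i\quad\text{for almost all }n.
\end{equation}
Let $f_q\in\Rps[X]$ be the monic factor of the characteristic polynomial of $\phi_q$ which lifts $(X-a_q)(X-a_q^{-1})$.

\begin{definition}\label{adm}
Let $\sigma:\Gamma\to\GL_4(\ov\Q_p)$ be irreducible, with trace given by a point of $\Rps$. We call $\sigma$ \emph{minimal of weight $\kappa$} if
\begin{itemize}
\item[(i)] $\sigma^\vee\cong\sigma(3-2\kappa)$;
\item[(ii)] for $\ell\mid N$ the matrix $\sigma(\tau_\ell)-1$ has square zero and rank at most $1$, and $\sigma(\tau_3)=1$ if $3\nmid N$;
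\item[(iii)] $(\sigma(\tau_q)-1)f_q(\sigma(\phi_q))=0$ for every $q$.
\end{itemize}
We call $\sigma$ \emph{admissible} if it is minimal of weight $k$ and short crystalline. Let $R$ be the quotient of $\Rps$ by the intersection of the kernels of all admissible points.
\end{definition}

For irreducible $\sigma$, conditions (i)--(iii) are equivalent to identities between traces. For instance, $\nu=\tau_\ell-1$ has rank at most $1$ if and only if
\begin{equation}\label{rankone}
T(\nu\gamma\nu\gamma')=T(\nu\gamma)T(\nu\gamma')\qquad\text{for all }\gamma,\gamma'.
\end{equation}

\subsection{A space of pairs of extensions}
Let $\Lambda$ be the universal ring, in the category of $\F$-algebras, for the deformations of $\rho$ as a representation of $\Gamma$ which have determinant $\chi^{2k-3}$, are short crystalline, satisfy $(\tau_\ell-1)^2=0$ for $\ell\mid N$, and are unramified at $3$ if $3\nmid N$. Write $\rho_\Lambda$ for the universal deformation.

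For a $\Lambda$-module $M$ of finite length, let $H_i(M)$ be the group of extensions of $\F[\Gamma]$-modules
\[
0\to\rho_\Lambda\otimes M\to V\to\psi_i\to0
\]
which are short crystalline and split on $I_\ell$ for $\ell\in\Sigma\setminus\{p\}$. Since $H^1(\Q_q,\rho(i-k))=0$ for $q\in\cQ_n$, we have $H_i(\F)=H_i$.

The functor $M\mapsto H_i(M)$ is left exact. Indeed, $H^0(\Gamma,\rho_\Lambda(i-k)\otimes M)=0$, and for $M'\subset M$ a class over $M'$ satisfies the local conditions if and only if its image over $M$ does. At $p$ this is stability under subquotients and sums. At $\ell\mid N$ it holds because $\rho_\Lambda/(\tau_\ell-1)\rho_\Lambda$ is free of rank one, so that $H^1(I_\ell,\rho_\Lambda\otimes M)\cong M$. It follows that $H_i(M)=\Hom_\Lambda(\mathfrak X_i,M)$ for a $\Lambda$-module $\mathfrak X_i$, which is finitely generated because $H_i$ is finite. Put
\[
Y=\PP(\mathfrak X_1)\times_{\Spec\Lambda}\PP(\mathfrak X_2),
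\]
where $\PP$ denotes the scheme of invertible quotients.

\begin{prop}\label{Y}
The scheme $Y$ is connected (or empty), and its tangent space at every closed point has dimension at most $g-1-l_0$.
\end{prop}

\begin{proof}
The scheme $Y$ is proper over the local ring $\Lambda$, and its closed fibre is a product of two projective spaces. This gives the first claim.

A closed point with residue field $\F'$ is represented by a pair $(x_1,x_2)$ as in section \ref{s:sel}. A tangent vector is a deformation of $\rho$ to $\F'[\varepsilon]$ together with lifts of $x_1$ and $x_2$, each taken up to multiplication by $1+\varepsilon\F'$. There are finitely many such data, so they are all defined on $G_n$ for one suitable $n$. They give deformations $(1+\varepsilon c)V_x$ with $c\in H^1_{\cQ_n}(\fn)$: at $\ell\mid N$ the class $c$ is unramified, because on $I_\ell$ the deformation of $\rho$ is trivial and the extensions split. Rescaling the lifts changes $c$ by the span of $x_1$ and $x_2$ in $H^1(\fn)$. This span has dimension $2$, because $H^0(\Q,\ad^0\rho)=0$. Now apply Proposition \ref{bound}.
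\end{proof}

\section{The ideal of reducibility}\label{s:red}

\begin{thm}\label{domain}
If $\dim R\geq g+1-l_0$, then $R$ is a domain of dimension $g+1-l_0$.
\end{thm}

Assume $R\neq0$. The ring $R$ is reduced, and $T$ is absolutely irreducible at its minimal primes. By \cite[Theorem 1.4.4]{BC}, the algebra $\cE=R[\Gamma]/\ker T$ is a generalized matrix algebra whose entries $A_{ij}$ are finitely generated fractional ideals of $R$, of rank one at each minimal prime. We give the index $0$ to $\rho$ and the index $i$ to $\psi_i$.

The algebra $\cE$ embeds in the product of its images under the admissible representations. So the relations (ii) and (iii) of Definition \ref{adm} hold in $\cE$, the rank condition taking the form $\nu y\nu=T(\nu y)\nu$ for $y\in\cE$. By compactness, every finite $\cE$-module is a module over the image of $\cE$ in finitely many factors, and is therefore short crystalline.

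\begin{lemma}\label{unr}
Let $V$ be a finite $\cE$-module and $V'$ a submodule such that every Jordan--H\"older factor of $V/V'$ is $\psi_1$ or $\psi_2$. Then $(\tau_\ell-1)V=(\tau_\ell-1)V'$ for $\ell\mid N$, and all the $\tau_\ell$ and $\tau_q$ act trivially on $V/V'$.
\end{lemma}

\begin{proof}
Put $\nu=\tau_\ell-1$. It is non-zero on $\rho$ and zero on the $\psi_i$, so there is $y\in\cE$ with $T(\nu y)=1$. Then $u=\nu y$ is an idempotent with $u\nu=\nu$. It kills the $\psi_i$, hence $V/V'$. Therefore $\nu V\subset uV=uV'\subset\nu V'$. For $\tau_q$, note that $f_q(\phi_q)$ is invertible on $V/V'$, since $a_q\neq1$.
\end{proof}

Let $I=\sum_{i\neq j}A_{ij}A_{ji}\subset\fm_R$ be the total ideal of reducibility, and put $\ov R=R/(\varpi,I)$.

\begin{lemma}\label{gma}
\begin{itemize}
\item[(i)] $A_{12}=A_{10}A_{02}$ and $A_{21}=A_{20}A_{01}$.
\item[(ii)] $I=cA_{01}A_{02}$ for a unit $c$ of the total ring of fractions of $R$.
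\item[(iii)] There are compatible surjections $\Lambda\to\ov R$ and $\mathfrak X_i\to A_{0i}\otimes_R\ov R$ for $i=1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\{i,j,l\}=\{0,1,2\}$, a non-zero linear form $A_{ij}/A_{il}A_{lj}\to\F$ gives an $\cE$-module which is a non-split extension of the $j$-th constituent by the $i$-th \cite[Theorems 1.5.5 and 1.5.6]{BC}. For $\{i,j\}=\{1,2\}$ no such module exists, by Lemma \ref{unr} and \eqref{cyc}. This proves (i).

The anti-involution $\gamma\mapsto\epsilon(\gamma)^{2k-3}\gamma^{-1}$ preserves $T$, fixes $\rho$ and exchanges $\psi_1$ and $\psi_2$. So $A_{10}\cong A_{02}$ and $A_{10}A_{01}=A_{20}A_{02}$ \cite[\S1.8]{BC}. By (i) we have $A_{12}A_{21}=A_{10}A_{02}A_{21}\subset A_{10}A_{01}$. Hence $I=A_{10}A_{01}$, which gives (ii).

Over $\ov R$ the diagonal blocks of $\cE$ are representations $\tilde\rho,\tilde\psi_1,\tilde\psi_2$ deforming the three constituents. Over each finite quotient of $\ov R$, the character $\tilde\psi_i\psi_i^{-1}$ is unramified outside $p$ by Lemma \ref{unr}. It is unramified at $p$ because $\tilde\psi_i$ is short crystalline with a single weight. So $\tilde\psi_i=\psi_i$. Self-duality then gives $(\det\tilde\rho)^2=\chi^{4k-6}$, whence $\det\tilde\rho=\chi^{2k-3}$. Thus $\tilde\rho$ defines a map $\Lambda\to\ov R$, which is surjective because $R$ is topologically generated by traces.

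For an $\ov R$-module $M$ of finite length, composing the $(0,i)$-entry of $\Gamma\to\cE^\times$ with a linear map $A_{0i}\to M$ gives an extension of $\psi_i$ by $\tilde\rho\otimes M$. It is a subrepresentation of a finite $\cE$-module to which Lemma \ref{unr} applies with $V'=\tilde\rho\otimes M$. So its class lies in $H_i(M)$. This construction is functorial in $M$, and so comes from a map $\mathfrak X_i\to A_{0i}\otimes\ov R$. By (i), $A_{0l}A_{li}\subset IA_{0i}$ for $\{i,l\}=\{1,2\}$. Hence the construction is injective for $M=\F$, and Nakayama's lemma shows that the map is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domain}]
Let $X\subset\PP(A_{01})\times_R\PP(A_{02})$ be the reduced closure of the points above the minimal primes of $R$. It is projective and birational over $\Spec R$. The fractional ideals $A_{0i}\Oo_X$ are invertible, so $I\Oo_X$ is locally principal by Lemma \ref{gma}(ii). Thus $\ov X=X\otimes_R\ov R$ is locally cut out of $X$ by two equations, and it contains all the closed points of $X$. By Lemma \ref{gma}(iii) it is a closed subscheme of $Y$.

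Put $d=g+1-l_0$. Let $X_1$ be the component of $X$ above a component of $\Spec R$ of dimension at least $d$, and let $\xi$ be a closed point of $X_1$. The dimension formula gives $\dim\Oo_{X_1,\xi}\geq d$. By Proposition \ref{Y}, the maximal ideal of $\Oo_{X,\xi}$ is generated by $(d-2)+2$ elements. So $\Oo_{X,\xi}$ is regular of dimension $d$, and $X_1$ is the only component through $\xi$.

Moreover $\Oo_{\ov X,\xi}$ has dimension at least $d-2$. It is a quotient of $\Oo_{Y,\xi}$, whose embedding dimension is at most $d-2$. Hence $\Oo_{Y,\xi}$ is regular and equal to $\Oo_{\ov X,\xi}$. The non-empty closed subset $X_1\cap\ov X$ of $Y$ therefore contains a neighbourhood in $Y$ of each of its closed points, so it is open. As $Y$ is connected, it is all of $Y$.

It follows that every closed point of $X$ lies on $X_1$ and on no other component. So $X=X_1$, and $R$ is a domain of dimension $d$.
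\end{proof}

\section{Patching Siegel modular forms}\label{s:patch}

\subsection{Automorphic input}
At a good prime $\ell$ let $Q_\ell(X)$ be the monic Hecke polynomial of degree $4$. In weight $\kappa$ we normalize it so that its roots pair off with product $\ell^{2\kappa-3}$. The operator $U_\ell$ at Siegel parahoric level is normalized so that $Q_\ell(U_\ell)=0$. A cuspidal eigenform $F$ of weight $\kappa\geq2$ has a semisimple Galois representation $\sigma_F$ in which $\Frob_\ell$ has characteristic polynomial $Q_\ell$ (Taylor, Laumon, Weissauer). A \emph{non-lift} is an eigenform of general type, that is, one with a cuspidal transfer to $\GL_4$. Eigenforms of the other types have reducible $\sigma_F$. We use the following results.

\begin{itemize}
\item[(A1)] A cuspidal eigenform of level $K(N)$ is a non-lift, or is of Saito--Kurokawa type attached to a newform of level dividing $N$. In the first case its finite local components are generic \cite{Sch1,Sch2}. Its Galois representation is crystalline with weights $0,\kappa-2,\kappa-1,2\kappa-3$, provided that $\kappa\geq3$ or that $Q_p$ has distinct roots (\cite{Jo}; see \cite[Theorem 8.4]{BK}).

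\item[(A2)] A non-lift of weight $\kappa\geq3$ and any level is tempered, and $\sigma_F$ is de Rham with the above weights and satisfies local-global compatibility at every prime, including $p$. In weight $2$, compatibility holds away from $p$ up to semisimplification. See \cite{Mok} and \cite[\S2.7]{BCGP1}.

\item[(A3)] Let $X$ be a smooth toroidal compactification over $\Oo$ of a Siegel threefold of neat level prime to $p$, with boundary $D$ and Hodge line bundle $\omega$. For $\kappa\geq4$ the sheaf $\omega^\kappa(-D)$ has no higher cohomology on $X_\F$ \cite{LS}.

\item[(A4)] Let $F$ be a non-lift of weight $k$. At any level, its generalized eigenspace in $H^i(X_E,\omega^k(-D))$ vanishes for $i>l_0$. If $k=2$, the eigenspaces for $i=0$ and $i=1$ have the same dimension.
\end{itemize}

For (A4) see \cite[\S3.10]{BCGP1}. In more detail, Serre duality and \cite{Su} express the cohomology in terms of automorphic forms. By the Jacquet--Shalika theorem only the cuspidal representations in the packet of $F$ contribute. The two archimedean members of the packet occur with the same multiplicity. For $k=2$ they contribute in degrees $0$ and $1$ respectively, and for $k\geq3$ only the holomorphic one contributes.

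The next lemma is standard, but we use it in three different situations.

\begin{lemma}\label{parahoric}
Let $q$ be a prime, $K=\GSp_4(\Z_q)$, and $P\subset K$ the Siegel parahoric. Let $V$ be a module for the Iwahori--Hecke algebra, either over a $p$-adic field, or over $\Oo/\varpi^m$ with $q\equiv1\pmod p$. Suppose that the centre acts locally finitely, with support at one maximal ideal. Suppose that modulo this ideal $Q_q$ has a simple root $\lambda$, and that $q^{\pm1}\lambda$ is not among the other three roots. Then the projection from $V^K$ to the generalized $\lambda$-eigenspace of $U_q$ on $V^P$ is bijective.
\end{lemma}

\begin{proof}
The relevant indices are invertible, so there are idempotents $e_K$ and $e_P$. Work over the completion $Z$ of the centre, and lift $\lambda$ to a root of $Q_q$ in $Z$. By Bernstein's presentation, the Hecke algebra of $P$ is free of rank $16$ over $Z$, and is generically a matrix algebra in which $U_q$ has characteristic polynomial $Q_q$. So the corner cut out by the projector $e_\lambda$ is $Ze_\lambda$. Macdonald's formula \cite{Ca} gives $e_Ke_\lambda e_K=ce_K$, where
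\[
c=(1+q^{-1}+q^{-2}+q^{-3})^{-1}\prod_{\lambda'\neq\lambda}\frac{\lambda-q^{-1}\lambda'}{\lambda-\lambda'}\in Z^\times
\]
and $\lambda'$ runs over the other roots. Write $e_\lambda e_Ke_\lambda=c'e_\lambda$. Computing $(e_Ke_\lambda e_K)^2$ in two ways gives $c'=c$. So $c^{-1}e_K$ is inverse to the projection.
\end{proof}

\subsection{The patched complex}
Let $K'$ be the principal congruence subgroup of level $3$ in the adelic paramodular group $K(N)$. It is neat, and central characters of this level are trivial. Let $\eta$ be the sum of the elements of the finite group $K(N)/K'$. After inverting $p$, the image of $\eta$ consists of the classes of level $K(N)$.

Let $X_n^0$ be obtained from $X_{K'}$ by adding Siegel parahoric level at each $q\in\cQ_n$. The parahoric maps onto $\F_q^\times$ by the determinant of the upper left block divided by the similitude, and hence onto $\Z/p^n$. The kernels define a cover $X_n^1\to X_n^0$ with group $\Delta_n=(\Z/p^n)^g$. If the same cone decomposition is used, the cover is \'etale also along the boundary, because unipotent elements of the parahoric lie in the kernel. So $R\Gamma(X_n^1,\omega^\kappa(-D))$ is a perfect complex of $\Oo[\Delta_n]$-modules in degrees $[0,3]$. The Hecke operators away from $p$ act on it in the derived category; compare \cite[\S\S3, 7]{BCGP1}.

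From now on $\kappa\equiv k\pmod{p-1}$. Let $\cH_n$ be the polynomial $\Oo$-algebra on the coefficients of the $Q_\ell$ with $\ell\notin\Sigma\cup\cQ_n$. It maps to $\Rps_n$ with dense image. Let $\fm$ be the resulting maximal ideal. At each $q\in\cQ_n$ there also acts the commutative Hecke algebra of the Levi subgroup. Let $e$ be the projector to the part on which, for every $q$,
\[
U_q\equiv a_q,\qquad Q_q\equiv(X-1)^2(X-a_q)(X-a_q^{-1}).
\]
Put $C_{\kappa,n}=eR\Gamma(X_n^1,\omega^\kappa(-D))_\fm$. Lemma \ref{parahoric}, applied to cohomology modulo $\varpi$, shows that
\begin{equation}\label{origin}
C_{\kappa,n}\otimes^{\mathbf L}_{\Oo[\Delta_n]}\Oo\cong R\Gamma(X_{K'},\omega^\kappa(-D))_\fm.
\end{equation}
On the right we localize using all primes outside $\Sigma$.

In particular, the minimal representatives of the $C_{\kappa,n}$ have bounded ranks. Let $S=\Oo[[\Z_p^g]]$, with generators $\delta_q$ of $\Z_p^g$ corresponding to the $\tau_q$ by class field theory. Take ultraproducts modulo each open ideal of $S$ and pass to the limit. This gives a complex $C_\kappa$ of finite free $S$-modules in degrees $[0,3]$, with commuting actions of $\eta$ and of $\cH=\prod_n\cH_n$ in the derived category. We write $s$ for a $\ov\Q_p$-point of $S$, and $s=1$ for the augmentation. The fibre of $C_\kappa$ at $s=1$ is given by \eqref{origin}. For $\kappa\geq4$, (A3) shows that $C_{\kappa,n}$ and $C_\kappa$ are free modules placed in degree $0$.

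Let $M_\kappa$ be the cokernel of the dual of $C_\kappa^0\to C_\kappa^1$. Then $\Hom_S(M_\kappa,J)=H^0(C_\kappa\otimes J)$ for every $S$-module $J$.

By \eqref{approx} there is a surjection $\cH\to\Rps$, and we claim that $\cH$ acts on $M_\kappa$ through it. Let $h$ be a form of level one and weight $p-1$ which lifts the Hasse invariant; it exists because $p\geq5$ \cite{BN}. If $J$ has finite length and $m$ is large, multiplication by $h^{p^m}$ embeds $H^0(C_{\kappa,n}\otimes J)$ Hecke-equivariantly in $C_{\kappa',n}\otimes J$, where $\kappa'=\kappa+(p-1)p^m$. As $C_{\kappa',n}$ is a lattice of classical cusp forms, $\cH_n$ acts on it through $\Rps_n$. The length of $H^0(C_{\kappa,n}\otimes J)$ is bounded independently of $n$, so \eqref{approx} gives the claim.

Let $\T_\kappa$ be the image of $\Rps\otimes_\Oo S$ in $\End_S(\eta M_\kappa)$. It is a finite $S$-algebra. Its $\ov\Q_p$-points $\Theta$ above $s$ are the eigensystems on $\eta H^0(C_\kappa\otimes_s\ov\Q_p)$. Each has a semisimple representation $\sigma_\Theta$ of $\Gamma$. The points above $s=1$ are the eigensystems in $\cS_\kappa(K(N))_\fm$.

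\begin{prop}\label{high}
Let $\kappa\geq4$, and let $\Theta$ be a point of $\T_\kappa$ with $\sigma_\Theta$ irreducible. Then $\sigma_\Theta$ is minimal of weight $\kappa$ and crystalline with weights in $[0,2\kappa-3]$, and for every $q$
\begin{equation}\label{diamond}
\tr\sigma_\Theta(\tau_q)=2+\Theta(\delta_q)+\Theta(\delta_q)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
First consider an eigenform in $\eta C_{\kappa,n}\otimes\ov\Q_p$ with irreducible Galois representation. It is a non-lift, so (A2) applies to its automorphic representation $\pi$. For $\ell\mid N$, the component $\pi_\ell$ is tempered and has a $K(\ell)$-fixed vector. It is therefore unramified or of type IIa \cite{RS}, which gives Definition \ref{adm}(ii).

For $q\in\cQ_n$, the component $\pi_q$ embeds in the representation induced from a twist of a spherical representation of the Siegel Levi subgroup. This induced representation is irreducible, because $q\equiv1$ and $a_q\neq\pm1$. So the parameter of $\pi_q$ is a sum of four characters. Two are unramified and residually trivial. The other two have Frobenius values lifting $a_q^{\pm1}$, and send $\tau_q$ to the eigenvalues of $\delta_q^{\pm1}$. Thus all the assertions hold for this eigenform, with $G_n$ in place of $\Gamma$.

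Now let $\Theta$ take values in $\Oo'$, and let $\T_{\kappa,n}$ be the reduced algebra generated by $\cH_n$ and $\Delta_n$ on $\eta C_{\kappa,n}$. For each $m$, the map $\Theta\bmod p^m$ factors through $\T_{\kappa,n}$ for almost all $n$. Choose $\gamma_1,\dots,\gamma_{16}\in\Gamma$ and $c\geq0$ such that $\det(\tr\sigma_\Theta(\gamma_i\gamma_j))$ divides $p^c$. The corresponding determinant in $\T_{\kappa,n}$ vanishes at every eigenform with reducible representation. It therefore kills the kernel of the map to the quotient $\T'_n$ defined by the remaining eigenforms. So $\Theta\bmod p^{m-c}$ factors through $\T'_n$. Letting $m$ grow, we obtain all the required trace identities.

The $G_{\Q_p}$-module $\T'_n[G_n]/\ker T$ is a lattice in a crystalline representation with weights in $[0,2\kappa-3]$. An element of the order $\Oo'[\sigma_\Theta(\Gamma)]$ whose trace pairing with this order vanishes modulo $p^{m-c}$ is divisible by $p^{m-2c}$. Hence $\Oo'[\sigma_\Theta(\Gamma)]/p^{m-2c}$ is a quotient of $(\T'_n[G_n]/\ker T)\otimes\Oo'$. By a theorem of Liu \cite{Liu}, a lattice all of whose finite quotients are subquotients of crystalline lattices with weights in a fixed interval is itself crystalline with weights in that interval.
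\end{proof}

\begin{prop}\label{dim}
Let $F\in\cS_k(K(N))_\fm$ be a non-lift eigenform. Then its point $\Theta_F$ lies on an irreducible component of $\Spec\T_k$ of dimension at least $g+1-l_0$.
\end{prop}

\begin{proof}
Let $\hat S$ be the completion of $S[1/p]$ at $s=1$, a regular local ring of dimension $g$. The algebra $\cH$ acts on $C_k$ through a finite $S$-algebra. So $C_k\otimes\hat S$ has a direct summand cut out by $\eta$ and by the eigensystem of $F$. By (A4), its minimal representative is $\hat S^\mu$ if $l_0=0$, and $\hat S^\mu\to\hat S^\mu$ if $l_0=1$, for some $\mu\geq1$. The completion of $\eta M_k$ at $\Theta_F$ is accordingly free, or the non-zero cokernel of a square matrix. Its dimension is at least $g-l_0$. Since $\Theta_F$ is a prime of coheight one, the result follows.
\end{proof}

\section{Crystallinity in low weight}\label{s:cris}

\begin{prop}\label{low}
Let $F\in\cS_k(K(N))_\fm$ be an eigenform such that $\sigma_F$ is irreducible and $Q_p$ has distinct roots. Then for every point $\Theta$ of $\T_k$ which is $p$-adically close enough to $\Theta_F$, the representation $\sigma_\Theta$ is admissible and satisfies \eqref{diamond}.
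\end{prop}

The proof occupies this section. Since $\sigma_F$ is irreducible, it has an affinoid neighbourhood $\cW$ in the rigid generic fibre of $\Rps$ over which $T$ is the trace of a family of absolutely irreducible representations. Choose disjoint closed discs $D_\alpha$, not containing $0$, around the four roots $\alpha$ of $Q_p$. We may assume that the roots lie in $E$.

\subsection{Patched overconvergent forms}
Let $j$ be $0$ or a power of $p$, and put $\kappa_j=k+j(p-1)$. Limits $j\to0$ are $p$-adic. Let $B_n$ be the $p$-adic completion of
\[
\sum_{i\geq1}\varpi^ih^{-i}H^0(X_n^1,\omega^{k+i(p-1)}(-D)).
\]
By (A3), $(h/\varpi)B_n$ is the module of sections of $\omega^{k+p-1}(-D)$ on the formal model $\{yh=\varpi\}$ of the region $|h|\geq|\varpi|$. The special fibre of this model is reduced, since the Hasse divisor is. Hence $B_n[1/p]$ is the space of cusp forms of weight $k$ on this region, and $B_n$ is the unit ball for the norm $\sup|fh/\varpi|$.

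The spaces $H^0$ in the sum are free over $\Oo[\Delta_n]$. Multiplication by $h$ is injective modulo $\varpi$, hence split injective. So $B_n$ is topologically free over $\Oo[\Delta_n]$, and its coinvariants are the analogous lattice for $X_n^0$.

Following Coleman \cite{Co}, for a Hecke operator $t$ in weight $\kappa_j$ put $t_j=h^{-j}th^j$. We write $U=U_p$. If $E$ is sufficiently ramified, then $U_j$ is a compact operator on $B_n[1/p]$ (see \cite{AIP,MT}), and the following hold.
\begin{itemize}
\item[(B1)] The operators $t_j$ away from $p$ preserve $B_n$. The norm of $U$ is bounded independently of $n$.
\item[(B2)] As $j\to0$ we have $t_j\to t$ and $U_j\to U$ in norm, uniformly in $n$ and $t$.
\end{itemize}
Indeed, these are pointwise estimates for sums over isogenies, so they do not depend on the tame level. The operator $t_j$ or $U_j$ is obtained by inserting the $j$-th power of the ratio of the two pull-backs of $h$. For an isogeny of degree prime to $p$ this ratio is $1$ modulo $p/\varpi$. For $U$ it is defined at level one and is $1$ modulo $p$ on the ordinary locus. So it is $1$ modulo $p^{1/2}$ on our region once $|\varpi|$ is close enough to $1$.

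Modulo $\varpi$, the operators away from $p$ preserve the filtration of $B_n$ by $i$. So the finitely generated Levi Hecke algebras act locally finitely on each $B_n/\varpi^m$, and the projector $e$ defines idempotents $e_j$ on $B_n$. By (B2), $e_j\to e_0$ uniformly in $n$. We identify $e_0B_n$ with $e_jB_n$ by means of $e_j$.

Patch the modules $e_0B_n$ as before. The result $B$ is the completion of a free $S$-module. For each small $j$ it carries commuting operators $\eta$, $U_j$ (after inverting $p$) and $t_j$ for $t\in\cH$, which satisfy (B1) and (B2). There are two kinds of Hecke-equivariant maps:
\begin{equation}\label{maps}
H^0(C_k\otimes J)\to B\otimes J,\qquad C_{\kappa_j}\to B\quad(j\neq0).
\end{equation}
The first is functorial in the finite length $S$-module $J$, and is multiplication by $h$ into the term $i=1$. The second is the inclusion of the term $i=j$.

By Lemma \ref{parahoric}, the fibre $B_{s=1}$ is a completed ultraproduct of direct summands of the lattice of level $K'$. So $U_j$ is compact on $B_{s=1}[1/p]$. Its finite slope vectors are overconvergent forms of level $K'$, and they include all those belonging to $\fm$.

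\subsection{The part near a refinement of $F$}
Fix a root $\alpha$. Let $\cP\subset B_{s=1}[1/p]$ be the finite-dimensional space of forms of level $K(N)$ which are generalized eigenvectors for $\Theta_F$ and for $U=\alpha$. By Riesz theory, the projector $\Pi$ onto $\cP$ is a norm limit of polynomials in $U$, $\eta$ and the Hecke operators.

Let $S_a$ be the affinoid algebra of the polydisc $|\delta_q-1|\leq|p|^a$. A topological basis of $B$ identifies $B\,\hat\otimes_SS_a$ with $B_{s=1}\hat\otimes_\Oo S_a$. Every $S$-linear endomorphism of $B$ is then congruent modulo $p^a$ to its value at $s=1$. Take a polynomial which approximates $\Pi$ well, and evaluate it at the operators of index $j$. For large $a$ and small $j$ the result is close to $\Pi$. Iterating $x\mapsto3x^2-2x^3$ gives an idempotent $\Pi_j$, close to $\Pi$, which commutes with all operators of index $j$. We have $\Pi_j\to\Pi_0$ as $j\to0$, and $\Pi_0$ specializes to $\Pi$ at $s=1$.

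The image $\cP_j$ of $\Pi_j$ is identified with $\cP\otimes S_a$ by $\Pi_j$. The matrices of the operators on $\cP_j$ are uniformly close to those on $\cP$, and they converge to those on $\cP_0$ as $j\to0$. Fix $a$ so large, and consider only $j$ so small, that on every fibre of every $\cP_j$ the eigenvalues of $U_j$ lie in $D_\alpha$ and the eigensystems of $\cH$ are close to $\Theta_F$. We require in particular that they belong to $\fm$, and that they lie in $\cW$ whenever they factor through $\Rps$.

\begin{lemma}\label{occurs}
Every point $\Theta$ of $\T_k$ which is close enough to $\Theta_F$ occurs in the fibre of $\cP_0$ at the point $s$ below it.
\end{lemma}

\begin{proof}
The component at $p$ of any form in the $\Theta_F$-eigenspace of $\cS_k(K(N))$ is unramified and generic. So no two roots of $Q_p$ have ratio $p$. By Lemma \ref{parahoric} with $q=p$, the map $\Pi$ is injective on this eigenspace.

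Suppose that $\Theta$ has values in $\Oo'$ and that $\Theta\equiv\Theta_F\pmod{p^b}$. Choose a primitive $K(N)$-invariant eigenvector $G\in H^0(C_k\otimes_s\Oo')$. Let $p^c$ kill the torsion in $H^1$ of the complex \eqref{origin}. Since $s\equiv1\pmod{p^b}$, the class $p^cG\bmod p^b$ lifts to a classical form $G_0$ of level $K'$, of norm $|p^c|$. This form is $K(N)$-invariant and a $\Theta_F$-eigenvector modulo $p^b$. Its distance from the eigenspace above is therefore $O(|p|^b)$, with a constant independent of $\Oo'$. So for large $b$ the norm of $\Pi G_0$ is bounded below independently of $b$.

By the functoriality of the first map in \eqref{maps}, $\Pi_0(p^cG)$ differs from $\Pi G_0$ by $O(|p|^b)$. It is therefore non-zero for large $b$.
\end{proof}

\begin{lemma}\label{period}
For small $j\neq0$, every eigensystem $\Theta'$ of $\cH$ on a fibre of $\cP_j$ is a point of $\T_{\kappa_j}$. There is a neighbourhood of $s=1$, independent of $j$, above which $\varphi$ has an eigenvalue in $D_\alpha$ on $D_{\rm cris}(\sigma_{\Theta'}^\vee)$.
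\end{lemma}

\begin{proof}
Let $v$ be the valuation of $\alpha$. The fibre of $\cP_j$ at $s=1$ consists of overconvergent cusp forms of weight $\kappa_j$ and slope $v$. Forms of slope less than $\kappa_j-3$ are classical (\cite{BPS}, \cite[\S7]{AIP}). So for $\kappa_j$ large these forms are classical, of Siegel parahoric level at $p$. Their Galois representations lie in $\cW$, so they are non-lifts.

By (A2), the roots of their Hecke polynomials at $p$ are the Frobenius eigenvalues of a weakly admissible module with Hodge numbers $0,\kappa_j-2,\kappa_j-1,2\kappa_j-3$. One root has valuation $v$, so the other three have valuation at least $\kappa_j-2-v>v+1$. Lemma \ref{parahoric} shows that the fibre is contained in the span of the $U^if$, with $f\in\cS_{\kappa_j}(K(N))_\fm$ and $0\leq i\leq3$.

Consequently the Hecke-equivariant map
\[
(\eta C_{\kappa_j}\otimes_SS_a)^4\to\cP_j,\qquad(f_i)\mapsto\Pi_j\sum_{i=0}^3U_j^if_i,
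\]
is surjective at $s=1$, and so has torsion cokernel. Since $\cP_j$ is torsion-free, $\cH\otimes S$ acts on it through $\T_{\kappa_j}$. This proves the first claim.

Let $\mathcal T_j$ be the reduced quotient of the $S_a$-algebra generated by $\cH$ and $U_j$ on $\cP_j$. Its rigid spectrum maps to $\cW$. By Proposition \ref{high}, the resulting family is crystalline with weights in $[0,2\kappa_j-3]$ at every point. For such a family, $D_{\rm cris}$ is locally free and commutes with specialization \cite[Th\'eor\`eme C]{BeCo}. So the characteristic polynomial $Q$ of $\varphi$ on $D_{\rm cris}$ of the dual family has coefficients in $\mathcal T_j$. These have absolute value at most $1$ at every point.

The function $\beta_j=Q(U_j)$ is therefore bounded independently of $j$, and it vanishes at the points above $s=1$. Lift it to an endomorphism of $\cP_j$. The non-leading coefficients of its characteristic polynomial are elements of $S_a$ which are bounded independently of $j$ and vanish at $s=1$. The degree of this polynomial is $\dim\cP$. Hence the values of $\beta_j$ above $s$ tend to $0$ as $s\to1$, uniformly in $j$. When $\beta_j$ is small enough, $Q$ has a root in the disc $D_\alpha$ containing the eigenvalue of $U_j$.
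\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
For a representation $V$ of $G_{\Q_p}$, let $D^+(V)$ be the space of invariants of $\Gal(\Q_p(\zeta_{p^\infty})/\Q_p)$ in the module $D_{\rm rig}(V)$ over the Robba ring. It is a subspace of $D_{\rm cris}(V)$. It has dimension $\dim V$ if and only if $V$ is crystalline with weights $\leq0$ \cite{Be}. The eigenspace $D^+(V)^{\varphi=\lambda}$ is the $H^0$ of an unramified twist of $D_{\rm rig}(V)$. In an affinoid family, the cohomology of such modules is computed by a perfect complex compatible with base change \cite{KPX}. So the condition $D^+(\sigma^\vee)^{\varphi=\lambda}\neq0$ is Zariski closed in $\cW\times D_\alpha$.

Let $\Theta$, above $s$, be close to $\Theta_F$, and fix $\alpha$. By Lemma \ref{occurs}, $\Theta$ occurs in the fibre of $\cP_0$ at $s$. It is therefore a limit, as $j\to0$, of eigensystems $\Theta_j$ in the fibres of the $\cP_j$ at $s$. By Lemma \ref{period} and Proposition \ref{high}, $\sigma_{\Theta_j}$ is minimal of weight $\kappa_j$ and satisfies \eqref{diamond}. Passing to the limit in the trace identities, we see that $\sigma_\Theta$ is minimal of weight $k$ and satisfies \eqref{diamond}.

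Moreover $\varphi$ has an eigenvalue $\lambda_j\in D_\alpha$ on $D^+(\sigma_{\Theta_j}^\vee)$. The points $(\Theta_j,\lambda_j)$ have bounded degree over $\Q_p$, so a subsequence converges. Thus $\varphi$ has an eigenvalue in $D_\alpha$ on $D^+(\sigma_\Theta^\vee)$. This holds for each of the four disjoint discs, so $D^+(\sigma_\Theta^\vee)$ has dimension $4$. Hence $\sigma_\Theta$ is crystalline with weights $\geq0$. By self-duality its weights lie in $[0,2k-3]\subset[0,p-2]$.
\end{proof}

\section{The modularity theorem}\label{s:mod}

\begin{lemma}\label{irred}
For $F$ as in Theorem \ref{thmB}, the representation $\sigma_F$ is irreducible.
\end{lemma}

\begin{proof}
By (A1), $\sigma_F$ is short crystalline. By (A1) and (A2), the identities \eqref{rankone} hold for every eigenform of level $K(N)$ and weight at least $3$. They then hold for $F$ also when $k=2$, because $Fh^{p^m}\equiv F\pmod{p^m}$ for all $m$. Since $\sigma_F$ is semisimple, the proof of Lemma \ref{unr} shows that a summand whose reduction does not contain $\rho$ is unramified outside $p$.

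Suppose that $\sigma_F$ is reducible, so that it has an irreducible summand of this kind. By Ribet's lemma and \eqref{cyc}, the summand cannot have dimension $2$. So it is $\epsilon^{k-1}$ or $\epsilon^{k-2}$, and by self-duality both characters occur in $\sigma_F$. Then $Q_\ell$ has two roots with ratio $\ell$ for every $\ell\nmid Np$. This contradicts the genericity in (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\Spec\T_k/\fq$ be the component through $\Theta_F$ given by Proposition \ref{dim}. Its points close to $\Theta_F$ are Zariski dense in it, and their representations are irreducible by Lemma \ref{irred}. They are admissible and satisfy \eqref{diamond}, by Proposition \ref{high} if $k\geq4$ and by Proposition \ref{low} if $k\leq3$. Therefore $\Rps\to\T_k/\fq$ factors through $R$, and
\[
T(\tau_q)=2+\delta_q+\delta_q^{-1}\quad\text{in }\T_k/\fq.
\]
These relations show that $\T_k/\fq$ is finite over $R$. So $\dim R\geq g+1-l_0$, and by Theorem \ref{domain} the ring $R$ is a domain of exactly this dimension. The finite map $R\to\T_k/\fq$ is then injective, hence surjective on spectra.

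The given $\sigma$ is an admissible representation of $\Gamma$. So $\sigma=\sigma_\Theta$ for a point $\Theta$ of $\T_k/\fq$. Since $\sigma(\tau_q)=1$, the displayed relation gives $\Theta(\delta_q)=1$ for all $q$. Thus $\Theta$ lies above $s=1$, and is the eigensystem of some $F'\in\cS_k(K(N))$. This form is a non-lift because $\sigma$ is irreducible.
\end{proof}

\section{Application to the Paramodular Conjecture}\label{s:app}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\sigma=V_p(A)$. It is absolutely irreducible by Faltings' theorem, crystalline with weights $0,0,1,1$, and symplectic with multiplier $\epsilon$. At $\ell\mid N$ its conductor exponent is $1$, so inertia acts through symplectic transvections. By Fontaine's theorem $N>1$. Hence $\rho$ satisfies Assumption \ref{ass} with $k=2$. The congruence for $F$ and the Brauer--Nesbitt theorem give $\ov\sigma_F^{\rm ss}\cong\ov\sigma^{\rm ss}$.

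Theorem \ref{thmB} provides a non-lift $F'\in\cS_2(K(N))$ with $\sigma_{F'}\cong V_p(A)$. Its Hecke polynomials outside $Np$ are the Frobenius polynomials of $A$. So its $p'$-adic representation is $V_{p'}(A)$ for every prime $p'$. By (A2), at each prime $\ell$ the local parameter of $F'$ and the Weil--Deligne representation of $A$ have the same semisimplification. The former is generic by (A1), and the latter is pure. In both cases the monodromy operator lies in the open orbit determined by the semisimplification, so the two are isomorphic. Thus $F'$ has conductor $N$, hence is a newform, and all the Euler factors of $F'$ and $A$ agree.
\end{proof}

As an example, take the Jacobian of $y^2+(x^3+x^2)y=x^5+2x^4-x-3$, of conductor $731$, with $p=5$. The conditions on $\rho$ and on the Hecke roots are checked in \cite[\S9.1]{BK}, and $F$ is constructed in the appendix to that paper by Poor, Shurman and Yuen. With Theorem \ref{thmA} nothing further is required. In particular one needs no information on a Tate--Shafarevich group and no $p$-adic $L$-value.

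The Selmer conditions which were left unverified in \cite[\S9.2]{BK} for the conductors $349$, $353$ and $389$ can likewise be ignored; we have not checked the remaining hypotheses for those surfaces. The theorem also allows $\rho$ to come from an elliptic curve of rank at least $2$, in which case condition (a) always fails.

\end{document}
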